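\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\Rev}{\ensuremath{\textsc{Rev}}}
\newcommand{\SRev}{\ensuremath{\textsc{SRev}}}
\newcommand{\BRev}{\ensuremath{\textsc{BRev}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}

\title{Sharper Bounds on Selling Separately or Bundling\\ for an Additive Buyer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a seller with $n$ items and one additive buyer whose item values are independent. Babaioff, Immorlica, Lucier and Weinberg proved that the better of selling separately ($\SRev$) and bundling together ($\BRev$) is a $6$-approximation to the optimal revenue ($\Rev$). Recent work of Huang places the best possible factor between $2.11$ and $1+\pi^2/6\approx 2.645$.

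We improve both bounds. For every product distribution we show that $\Rev\le\SRev+1.37\cdot\BRev$, and we give an instance in which a deterministic mechanism earns more than $2.17\cdot\max\{\SRev,\BRev\}$. The best factor therefore lies between $2.17$ and $2.37$. The upper bound replaces the items by a Poisson process and builds a dual certificate from a martingale. The lower bound splits the Equal Revenue distribution into many independent items.
\end{abstract}

\section{Introduction}
Suppose that a seller knows a buyer's values for his items only in distribution. If there is one item, he can do no better than to post a price~\cite{Mye81}. If there are two, the optimal mechanism may already offer uncountably many lotteries~\cite{DDT17}. Babaioff, Immorlica, Lucier and Weinberg~\cite{BILW20} showed that, for an additive buyer with independent values, this complexity is worth only a constant factor. The seller can price each item, or price the grand bundle, and one of these two options earns at least a sixth of the optimum. They left open the question that we study here: \emph{how much revenue does such a seller really give up?}

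\subsection{A Single Additive Buyer}
The buyer's value $v_i\ge 0$ for item $i$ is drawn from $D_i$, independently across items, and she values a set $S$ at $\sum_{i\in S}v_i$. Two examples show how the seller can beat both simple options.

\paragraph{Example One: Two Scales~\cite{Rub16}.} One can find many small items whose total value concentrates near $1$, although selling them separately earns almost nothing (see Section~\ref{sec:lower}). Add an item worth $b$ with probability $1/b$, and $0$ otherwise, where $b$ is huge. Selling separately and bundling together each earn about $1$. Bundling the small items and pricing the large one earns about $2$.

\paragraph{Example Two: An Entry Fee.} Take two items, each worth $0$, $1$ or $2$ with probabilities $1-2p$, $p$ and $p$. Prices $1$ and $2$ are both optimal for a single item, and selling separately earns $4p$. Now charge an entry fee of $1$, followed by a price of $1$ per item. This earns $2\cdot 2p(1-2p)+3\cdot 3p^2=4p+p^2$.

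\medskip
The gain $p^2$ in Example Two is the probability that both values exceed the item price. This suggests that only the part of a value above some base price helps the seller to beat $\SRev$, and that it helps only when it coincides with other such parts. Our upper bound makes both statements quantitative.

\subsection{Our Results}
\subsubsection{Main Result}
\noindent\textbf{Main Result} (Theorem~\ref{thm:main}). \emph{For one additive buyer with independent item values,}
\[
\Rev\ \le\ \SRev+1.37\cdot\BRev\ \le\ 2.37\cdot\max\{\SRev,\BRev\}.
\]

The best previous coefficient of $\BRev$ was $\pi^2/6\approx1.645$~\cite{Hua26}. The coefficient of $\SRev$ cannot be taken below $1$, because $\BRev/\SRev$ can be arbitrarily small~\cite{HN17}.

\paragraph{Brief Intuition.} We cut each value into a \emph{base}, whose expectation is the item's monopoly revenue, and an \emph{excess}. The bases are charged to $\SRev$. The excesses can be replaced by the jumps of a Poisson process whose intensity is controlled by the Laplace transform of $\sum_i v_i$, and hence by $\BRev$. It remains to show that the buyer keeps a good share of these jumps as utility. We reveal the jumps from largest to smallest, and let a gambler with one unit of wealth bet against their arrival. Every strategy that keeps him solvent certifies a lower bound on the buyer's utility. Betting until the first arrival gives a factor of $2.48$. Continuing to bet with what is left gives $2.37$.

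\subsubsection{Additional Results}
We also raise the lower bound from $2.11$ to $2.17$ (Theorem~\ref{thm:lower}). In particular, the coefficient $1.37$ cannot be replaced by $1.17$. Together the two results shorten the interval of possible factors from about $0.53$ to $0.2$. We do not determine the exact factor.

\section{Related Work}
\subsection{Prior Work}
Hart and Nisan~\cite{HN17} began the study of simple mechanisms for an additive buyer, and Li and Yao~\cite{LY13} introduced the Core-Tail Decomposition behind the factor $6$ of~\cite{BILW20}. Ma and Simchi-Levi~\cite{MS21} lowered the factor to $5.2$, and Rubinstein~\cite{Rub16} showed that it is at least $2$. Cai, Devanur and Weinberg~\cite{CDW16} used duality to bound $\Rev$ by $\SRev$ plus the expected value of all items except the buyer's favorite. Our warm-up is their favorite-item bound, applied to Poisson jumps in place of values. Entry fees play a central role in~\cite{Yao15,CM16}.

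We borrow two ideas from probability. One is the embedding of Chacon and Walsh~\cite{CW76}. The other is Thorin's theorem on the infinite divisibility of the Pareto distribution~\cite{Tho77}, which is needed only for the lower bound.

\subsection{Recent Work and Open Directions}
Three concurrent papers improved the upper bound in 2026. Cai et al.\ obtained $3.52$ (as reported in~\cite{Hua26}), Giannakopoulos and Hahn~\cite{GH26} obtained $3$, and Huang~\cite{Hua26} proved $\Rev\le\SRev+\frac{\pi^2}{6}\BRev$. Huang also gave the lower bound $2.11$, using three disjoint bundles.

Huang's work is the closest to ours. We share its first step, which fixes all values but one and charges a single-item payment to that item's monopoly revenue. Lemma~\ref{lem:decomp} sharpens this step by removing the base. Huang continues by tensorizing entropy over the level sets of the mechanism, where we use the Poisson comparison and the martingale.

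\paragraph{The exact factor.} Our upper bound is visibly wasteful in two places. Lemma~\ref{lem:laplace} treats each scale separately, although the worst item differs from scale to scale. Proposition~\ref{prop:poisson} uses convexity of the buyer's utility and then discards it. We have no reason to think that the lower bound is tight either.

\section{Preliminaries}\label{sec:prelim}
Let $D=\times_i D_i$ and $v\sim D$. A truthful, individually rational mechanism is a closed menu of allocations in $[0,1]^n$ with prices. We may assume that the lowest price is $0$, since otherwise all prices can be raised equally. A buyer of type $v\in\mathbb{R}_{\ge0}^n$ picks an allocation $x(v)$ at price $p(v)$ and has utility $u(v)=v\cdot x(v)-p(v)$. The function $u$ is non-negative and convex, with subgradient $x(v)$. So it is non-decreasing and $1$-Lipschitz in each coordinate.

\begin{itemize}
\item $\Rev(D)$: the supremum of $\E[p(v)]$ over all mechanisms.
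\item $\SRev(D)=\sum_i r_i$, where $r_i=\sup_t t\Pr[v_i\ge t]$.
\item $\BRev(D)=\sup_t t\Pr[\sum_i v_i\ge t]$.
\end{itemize}

The next lemma is the standard price-discount argument (see, e.g.,~\cite{CHK07}). It is proved in Appendix~\ref{app:standard}.

\begin{lemma}\label{lem:finite}
Let $\kappa>0$. If $\Rev\le\SRev+\kappa\cdot\BRev$ for all finitely supported product distributions, then the same holds for all product distributions.
\end{lemma}

Both of our bounds involve a random variable $J$ with $\Pr[J>t]=1/(1+t)$ for $t\ge0$. Thus $1+J$ has the Equal Revenue distribution. For $\theta>0$ put
\[
\psi(\theta)=-\ln\E[e^{-\theta J}],\qquad q(\theta)=\theta\psi'(\theta),\qquad \bar\psi(\theta)=\frac1\theta\int_0^\theta\psi(z)\,dz .
\]
Let $E_1(\theta)=\int_\theta^\infty e^{-z}\,dz/z$. Integrating by parts and then differentiating gives
\begin{equation}\label{eq:pareto}
e^{-\psi(\theta)}=1-\theta e^\theta E_1(\theta),\qquad q(\theta)=e^{\psi(\theta)}-1-\theta .
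\end{equation}
The density of $J$ is $(1+t)^{-2}\ge e^{-2t}$, so $e^{\psi(\theta)}\le\theta+2$. Using also $e^\psi\ge1+\psi$, we get
\begin{equation}\label{eq:qbounds}
\psi(\theta)-\theta\le q(\theta)\le1 .
\end{equation}

\section{The Base-Excess Decomposition}\label{sec:decomp}
In this section and the next, $D$ has finite support and no value is identically zero.

\subsection{Defining the Excess}
\begin{itemize}
\item $a_i$: a positive number with $\E[\min\{v_i,a_i\}]=r_i$. One exists because $0<r_i\le\E[v_i]$.
\item $y_i=(v_i-a_i)^+$: the \emph{excess} of item $i$. We have $\Pr[y_i=0]>0$. Otherwise $r_i=a_i$, and some price above $a_i$ would always sell.
\item $\psi_i(\theta)=-\ln\E[e^{-\theta v_i}]$. This function is concave and vanishes at $0$.
\item $\sigma$: a uniform random variable on $[0,2]$, independent of everything else.
\end{itemize}

Our first lemma says that only the utility created by the excesses can raise revenue above $\SRev$.

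\begin{lemma}[Base-Excess Decomposition]\label{lem:decomp}
Every mechanism satisfies
\[
\E[p(v)]\le\SRev(D)+\sum_i\E\big[u(v)-u(\min\{v_i,a_i\},v_{-i})\big]-\E[u(v)] .
\]
\end{lemma}
\begin{proof}
For every $c\in[0,\infty]$,
\begin{equation}\label{eq:price}
\E[v_i\,\I(v_i\ge c)]\le r_i+\E[(v_i-\max\{c,a_i\})^+].
\end{equation}
For $c\ge a_i$ this follows from $c\Pr[v_i\ge c]\le r_i$. For $c<a_i$ the right side equals $\E[v_i]$.

Fix $v_{-i}$ and let $g(t)=u(t,v_{-i})$. For $\alpha\in(0,1)$ let $c_\alpha=\inf\{t:x_i(t,v_{-i})>\alpha\}$. As $x_i(\cdot,v_{-i})$ is a non-decreasing subgradient of $g$,
\[
x_i(t,v_{-i})\le\int_0^1\I(t\ge c_\alpha)\,d\alpha,\qquad
g(t)-g(\min\{t,a_i\})=\int_0^1(t-\max\{c_\alpha,a_i\})^+d\alpha .
\]
Integrating~\eqref{eq:price} gives $\E_{v_i}[v_ix_i(v)]\le r_i+\E_{v_i}[g(v_i)-g(\min\{v_i,a_i\})]$. Average over $v_{-i}$, sum over $i$, and use $p(v)=v\cdot x(v)-u(v)$.
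\end{proof}

Next we bound the excess by the Laplace transform of the value. Laplace transforms multiply over independent items, so this will let us bring in $\BRev$.

\begin{lemma}\label{lem:laplace}
For every $s>0$, \ $\E[\min\{y_i,s\}]\le s\cdot\E[1-e^{-\sigma v_i/s}]$.
\end{lemma}
\begin{proof}
Rescale so that $s=1$, drop the index $i$, and write $\bar F(t)=\Pr[v>t]$. Let
\[
K(t)=\E[1-e^{-\sigma t}]=1-\frac{1-e^{-2t}}{2t},\qquad k(t)=K'(t)=\frac{1-(1+2t)e^{-2t}}{2t^2}.
\]
Note that $k(t)=\E[\sigma e^{-\sigma t}]$ decreases from $1$ to $0$. We must show $\int_a^{a+1}\bar F\le\int_0^\infty\bar Fk$. Both $\bar F$ and $k$ are non-increasing and $\int_0^a\bar F=r$, so Chebyshev's integral inequality gives $\int_0^a\bar Fk\ge rK(a)/a$. Also $\bar F(t)\le r/t$. Hence
\[
\int_0^\infty\bar Fk-\int_a^{a+1}\bar F\ \ge\ r\,\Delta(a),\qquad\text{where }\ \Delta(a)=\frac{K(a)}a-\int_a^{a+1}\frac{1-k(t)}t\,dt .
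\]
Since $\Delta(a)\to0$ as $a\to\infty$, it suffices to prove $\Delta'\le0$. We have
\[
\Delta'(a)=-\frac{K(a)}{a^2}+\frac1{a(a+1)}+\frac{k(a+1)}{a+1},
\]
and substituting the formulas for $K$ and $k$ gives
\[
-2a^3(a+1)^3e^{2a}\Delta'(a)=(a+1)^3+e^{-2}a^3(2a+3)-e^{2a}(1+a-a^2).
\]
The coefficient of $a^j$ in $e^{2a}(1+a-a^2)$ is $\frac{2^j}{j!}\big(1+\frac j2-\frac{j(j-1)}4\big)$, which is non-positive for $j\ge4$. So $e^{2a}(1+a-a^2)\le1+3a+3a^2+\frac43a^3$, and the right side above is at least $(3e^{-2}-\frac13)a^3>0$.
\end{proof}

\subsection{From Items to Poisson Jumps}
Given a finite measure $\nu_i$ on $(0,\infty)$, we call the points of a Poisson process with intensity $\nu_i$ the \emph{jumps} of item $i$. Let $X_i$ be their sum, and let $T_i(t)=\nu_i((t,\infty))$. The processes of different items are independent.

\begin{lemma}\label{lem:majorant}
There is a finite measure $\nu_i$ with $\E[X_i]<\infty$ such that, for all $s>0$,
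\[
\int_0^sT_i(t)\,dt\le s\cdot\E[\psi_i(\sigma/s)]\qquad\text{and}\qquad\E[\min\{y_i,s\}]\le\E[\min\{X_i,s\}].
\]
\end{lemma}
\begin{proof}
Let $\Lambda_i=-\ln\Pr[y_i=0]$ and $H_i(s)=\min\{s\,\E[\psi_i(\sigma/s)],\,s\Lambda_i\}$. For each $\sigma$, the function $s\mapsto s\psi_i(\sigma/s)$ is concave, non-decreasing, and at most $\sigma\E[v_i]$. So $H_i$ is concave, non-decreasing and bounded, with $H_i(0+)=0$ and slope at most $\Lambda_i$. Define $\nu_i$ by taking $T_i$ to be the right derivative of $H_i$. Then $\E[X_i]=H_i(\infty)<\infty$, and the first inequality holds.

By Lemma~\ref{lem:laplace} and Jensen's inequality,
\[
\E[\min\{y_i,s\}]/s\le1-\E[e^{-\psi_i(\sigma/s)}]\le1-e^{-\E[\psi_i(\sigma/s)]}.
\]
The left side is also at most $\Pr[y_i>0]=1-e^{-\Lambda_i}$, so it is at most $1-e^{-H_i(s)/s}$. On the other hand, if $t_j$ are the jumps of item $i$, then
\[
\frac{\E[\min\{X_i,s\}]}s\ge1-\E\prod_j\Big(1-\frac{\min\{t_j,s\}}s\Big)
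=1-\exp\Big(-\int\frac{\min\{t,s\}}s\,\nu_i(dt)\Big)=1-e^{-H_i(s)/s}.\qedhere
\]
\end{proof}

The second inequality lets us generate $y_i$ from $X_i$ in a way that respects convexity. Let $\mathcal C$ be the class of concave, non-decreasing, $1$-Lipschitz functions on $[0,\infty)$ that vanish at $0$. For a Markov kernel $Q$, write $Qf(z)$ for the expectation of $f$ at the output of $Q$ on input $z$. The following is the Chacon--Walsh construction, and Appendix~\ref{app:standard} gives a proof.

\begin{lemma}[\cite{CW76}]\label{lem:cw}
Let $X\ge0$ be integrable and let $y\ge0$ have finite support. Suppose that $\E[\min\{y,s\}]\le\E[\min\{X,s\}]$ for all $s\ge0$. Then some Markov kernel $Q$ on $[0,\infty)$ carries the law of $X$ to the law of $y$, maps non-decreasing functions to non-decreasing functions, and maps $\mathcal C$ into $\mathcal C$.
\end{lemma}

Let $X=(X_1,\dots,X_n)$. For a function $U$ on $\mathbb R_{\ge0}^n$ and a jump $j$ of size $t_j$ belonging to item $i$, write $\nabla_jU=U(X)-U(X_i-t_j,X_{-i})$.

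\begin{proposition}\label{prop:poisson}
For every mechanism there is a function $U\ge0$, of at most linear growth, such that
\[
\E[p(v)]\le\SRev(D)+\E\Big[\sum_j\min\{t_j,\nabla_jU\}-U(X)\Big],
\]
where $j$ ranges over the jumps of all items.
\end{proposition}
\begin{proof}
Let $Q_i$ be the kernel of Lemma~\ref{lem:cw} for $X_i$ and $y_i$. Given $z\in\mathbb R^n_{\ge0}$, generate $v$ as follows, independently across items. Draw $y_i$ from $Q_i$ on input $z_i$. If $y_i>0$, set $v_i=a_i+y_i$. Otherwise draw $v_i$ from $D_i$ conditioned on $v_i\le a_i$. Write $\E_z$ for expectation over this experiment. The law of $v_i$ is stochastically non-decreasing in $z_i$, and the random input $z=X$ produces $v\sim D$.

Let $d_i(z_i)=z_i-\E_z[y_i]$. The identity function lies in $\mathcal C$, so $d_i\ge0$. Define
\[
U(z)=\E_z[u(v)]+\sum_id_i(z_i),\qquad
\phi_i(z)=\E_z\big[u(v)-u(\min\{v_i,a_i\},v_{-i})\big]+d_i(z_i).
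\]
Then $0\le U(z)\le\sum_i(a_i+z_i)$. The terms $d_i$ cancel in $\sum_i\phi_i-U$, so Lemma~\ref{lem:decomp} reads
\begin{equation}\label{eq:transfer}
\E[p(v)]\le\SRev(D)+\E\Big[\sum_i\phi_i(X)-U(X)\Big].
\end{equation}

Fix $i$ and $z_{-i}$, and let $g(t)=\E_z[u(t,v_{-i})]$. The function $f(y)=y-g(a_i+y)+g(a_i)$ lies in $\mathcal C$, and $\phi_i(z)=z_i-Q_if(z_i)$. So, as a function of $z_i$, $\phi_i$ is convex and $1$-Lipschitz and vanishes at $0$. Moreover,
\[
U(z)-\phi_i(z)=\E_z[g(\min\{v_i,a_i\})]+\sum_{l\ne i}d_l(z_l)
\]
is non-decreasing in $z_i$. For each jump $j$ of item $i$, these facts give
\[
\frac{t_j}{X_i}\,\phi_i(X)\le\nabla_j\phi_i\le\min\{t_j,\nabla_jU\}.
\]
The left sides sum to $\phi_i(X)$ over the jumps of item $i$. Substituting in~\eqref{eq:transfer} completes the proof.
\end{proof}

\section{Main Result: Revenue Bounds from Betting}\label{sec:main}
We now bound the right side of Proposition~\ref{prop:poisson}. Let $T=\sum_iT_i$, and for $\tau>0$ define
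\[
M(\tau)=\sup_{s>0}\ s\big(\bar\psi(2/s)-\tau\big).
\]
This function is non-negative, convex and non-increasing, and it does not depend on $D$. The next lemma is our only use of $\BRev$.

\begin{lemma}\label{lem:budget}
If $\BRev(D)=1$, then $\int_0^\infty(T(t)-\tau)^+dt\le1+M(\tau)$ for all $\tau>0$.
\end{lemma}
\begin{proof}
The sum $\sum_iv_i$ is stochastically dominated by $1+J$. By independence, $\sum_i\psi_i(\theta)\le\theta+\psi(\theta)$. Lemma~\ref{lem:majorant} and $\E[\sigma]=1$ then give $\int_0^sT\le1+s\bar\psi(2/s)$. As $T$ is non-increasing, the integral in the statement equals $\sup_s(\int_0^sT-\tau s)$.
\end{proof}

\begin{definition}
Let $\tau_1<\tau_2<\cdots$ be the arrivals of a Poisson process of rate $1$. A \emph{strategy} chooses a stake $w(\tau)\in[0,1]$ as a measurable function of $\tau$ and the arrivals strictly before $\tau$. Its \emph{wealth} and its \emph{shortfall} are
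\[
W_\tau=1+\int_0^\tau w(z)\,dz-\sum_{\tau_j\le\tau}w(\tau_j),\qquad\omega(\tau)=1-\E[w(\tau)].
\]
The strategy is \emph{solvent} if $W_\tau\ge0$ at all times.
\end{definition}

\begin{proposition}\label{prop:bet}
Suppose a solvent strategy has a continuous, non-decreasing shortfall $\omega$ with $\omega(0)=0$. Then
\[
\Rev(D)\le\SRev(D)+\Big(1+\int_0^\infty M\,d\omega\Big)\BRev(D).
\]
\end{proposition}
\begin{proof}
Scale so that $\BRev(D)=1$. Let $\nu=\sum_i\nu_i$, $\Lambda=T(0)$ and $t(\tau)=\inf\{s\ge0:T(s)\le\tau\}$. Since $t(\tau)>s$ exactly when $\tau<T(s)$, the map $t$ carries Lebesgue measure on $(0,\Lambda)$ to $\nu$. We may therefore generate the jumps from the arrivals. Each arrival $\tau_j<\Lambda$ becomes a jump of size $t_j=t(\tau_j)$, and is assigned independently to item $i$ with probability $\frac{d\nu_i}{d\nu}(t_j)$.

Fix a mechanism and take $U$ from Proposition~\ref{prop:poisson}. The Mecke equation~\cite[Chapter~4]{LP17} states that a Poisson process $\Pi$ of intensity $\lambda$ satisfies $\E\sum_{\pi\in\Pi}f(\pi,\Pi\setminus\{\pi\})=\int\E[f(\pi,\Pi)]\,\lambda(d\pi)$ for measurable $f\ge0$. Deleting arrival $j$ does not change $w(\tau_j)$, so
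\[
\E\sum_jw(\tau_j)\big(U(X)-\nabla_jU\big)=\E\Big[U(X)\int_0^\Lambda w(\tau)\,d\tau\Big].
\]
All terms are integrable, because $\nu$ has finite mass and finite first moment. Rearranging and using solvency,
\[
\E\sum_jw(\tau_j)\nabla_jU=\E[U(X)(1-W_\Lambda)]\le\E[U(X)].
\]
Now $\min\{t_j,\nabla_jU\}\le(1-w(\tau_j))\,t_j+w(\tau_j)\nabla_jU$. Proposition~\ref{prop:poisson} and the Mecke equation give
\[
\E[p(v)]-\SRev(D)\le\E\sum_j(1-w(\tau_j))\,t_j=\int_0^\Lambda t(\tau)\omega(\tau)\,d\tau
=\int_0^\infty\!\!\int_0^\infty(T(s)-\tau)^+ds\,d\omega(\tau),
\]
where the last step is Fubini's theorem. Apply Lemma~\ref{lem:budget} and $\omega\le1$.
\end{proof}

The remaining task is to pick a strategy and to estimate one explicit integral. The estimates we need are proved in Appendix~\ref{app:numbers}.

\begin{lemma}\label{lem:numbers}
Let $\omega:[0,\infty)\to[0,1]$ be continuous and non-decreasing.
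\begin{enumerate}
\item If $\omega(\tau)=1-e^{-\tau}$, then $\int M\,d\omega<0.48$.
\item If $\omega(\tau)=\tau e^{-\tau}$ on $[0,1]$ and $\int_0^\infty e^{-\tau}\omega(\tau)\,d\tau\le0.3241$, then $\int M\,d\omega<0.37$.
\end{enumerate}
\end{lemma}

\subsection{Warm-up: $\SRev+1.48\cdot\BRev\ge\Rev$}
\begin{theorem}
For every product distribution $D$, \ $\Rev(D)\le\SRev(D)+1.48\cdot\BRev(D)$.
\end{theorem}
\begin{proof}
Stake $1$ up to and including the first arrival, and $0$ afterwards. The final wealth is $\tau_1\ge0$, and the shortfall is $1-e^{-\tau}$. Apply Proposition~\ref{prop:bet} and Lemmas~\ref{lem:numbers} and~\ref{lem:finite}.
\end{proof}

\subsection{Main Result: $\SRev+1.37\cdot\BRev\ge\Rev$}
\begin{theorem}\label{thm:main}
For every product distribution $D$,
\[
\Rev(D)\le\SRev(D)+1.37\cdot\BRev(D)\le2.37\cdot\max\{\SRev(D),\BRev(D)\}.
\]
\end{theorem}

The warm-up strategy stops while it still has wealth $\tau_1$. The \emph{greedy} strategy always stakes as much as it can, namely $w(\tau)=\min\{1,W_{\tau-}\}$. Its wealth grows at rate $\min\{1,W\}$ between arrivals and drops to $(W-1)^+$ at each arrival, so it is solvent.

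\begin{proposition}\label{prop:greedy}
The shortfall of the greedy strategy is continuous and non-decreasing. It equals $\tau e^{-\tau}$ on $[0,1]$, and $\int_0^\infty e^{-\tau}\omega(\tau)\,d\tau<0.3241$.
\end{proposition}
\begin{proof}
The wealth is a martingale with mean $1$, and $0\le W_\tau\le1+\tau$. At any fixed time there is almost surely no arrival. Hence
\[
\omega(\tau)=\E[W_\tau-\min\{1,W_\tau\}]=\E[(W_\tau-1)^+].
\]
This is continuous, and it is non-decreasing by Jensen's inequality. Once an arrival has occurred, $W_\tau\le\tau$. So for $\tau\le1$ only the event of no arrivals contributes, and $\omega(\tau)=\tau e^{-\tau}$.

Let $V(z)=\E\int_0^\infty e^{-\tau}(W_\tau-1)^+d\tau$ when the initial wealth is $z$. Then $0\le V(z)\le z$, and we want $V(1)$. From $z\in(0,1)$, the wealth reaches $1$ at time $\ln(1/z)$ with probability $z$, and otherwise it is absorbed at $0$. Thus $V(z)=z^2V(1)$ on $[0,1]$. For $z\ge1$, conditioning on the first arrival gives
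\[
V(z)=\int_0^\infty e^{-2\tau}\big(z+\tau-1+V(z+\tau-1)\big)d\tau,
\qquad\text{so}\qquad V'(z)=2V(z)-(z-1)-V(z-1).
\]
Let $\beta=1.84140\ldots$ be the positive root of $\beta+e^{-\beta}=2$, and let $I=\int_1^\infty e^{-\beta z}V(z)\,dz$. Multiply the differential equation by $e^{-\beta z}$ and integrate over $[1,\infty)$:
\[
\beta I-e^{-\beta}V(1)=2I-\frac{e^{-\beta}}{\beta^2}-e^{-\beta}\Big(I+V(1)\int_0^1z^2e^{-\beta z}dz\Big).
\]
The terms in $I$ cancel. This leaves $1/V(1)=\beta^2\big(1-\int_0^1z^2e^{-\beta z}dz\big)=3.086\ldots$, so $V(1)<0.3241$.
\end{proof}

Theorem~\ref{thm:main} now follows from Propositions~\ref{prop:bet} and~\ref{prop:greedy} and Lemmas~\ref{lem:numbers} and~\ref{lem:finite}.

\section{A Lower Bound: $\Rev>2.17\cdot\max\{\SRev,\BRev\}$}\label{sec:lower}
\begin{theorem}\label{thm:lower}
There is a product distribution $D$ on finitely many items for which a deterministic mechanism earns more than $2.17\cdot\max\{\SRev(D),\BRev(D)\}$.
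\end{theorem}

The grand bundle in our instance is worth about $1+J$, which is as much as $\BRev=1$ allows. The constant $1$ comes from the small items of Example One. We split $J$ into many rare items and sell them with an entry fee, as in Example Two.

Call an item \emph{$a$-flat} if its value is distributed as $a(1+J)$ with some probability, and is $0$ otherwise. Every price $t\ge a$ earns the same revenue from such an item. Our first lemma shows that $J$ can be assembled from flat items whose revenues sum to $1$.

\begin{lemma}\label{lem:split}
There is a continuous non-decreasing $\rho:(0,\infty)\to[0,1]$ with $\rho(\infty)=1$ such that
\[
\psi(\theta)=\int_0^\infty(1-e^{-\theta z})\,\frac{\rho(z)}{z^2}\,dz .
\]
\end{lemma}
\begin{proof}
Thorin~\cite{Tho77} proved that the law of $J$ is a generalized gamma convolution. That is, $\psi(\theta)=d\,\theta+\int\ln(1+\theta/\lambda)\,\mu(d\lambda)$ for some $d\ge0$ and some measure $\mu$ on $(0,\infty)$. Since $q\le1$, we have $d=0$, the measure $\mu$ is finite, and
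\begin{equation}\label{eq:thorin}
q(\theta)=\int\frac\theta{\theta+\lambda}\,\mu(d\lambda).
\end{equation}
Let $g(z)=\int e^{-\lambda z}\mu(d\lambda)$, a decreasing function with Laplace transform $\psi'$. The formula in the lemma holds with $\rho(z)=zg(z)$.

Differentiating $\theta\psi'=e^\psi-1-\theta$ gives $\psi''=(\psi')^2+\psi'-1/\theta$. Inverting the Laplace transform yields
\[
\rho=1-g-g*g,
\]
where $*$ denotes convolution. It follows that $\rho\le1$, $g(0)=1$ and $g(z)\le1/(1+z)$. So $g$ and $g*g$ vanish at infinity, and $\rho(\infty)=1$.

For monotonicity, let $m=-g'\ge0$. As $g$ is decreasing, $(m*g)(z)\ge g(z)(1-g(z))$. Hence $\rho'=m-g+m*g\ge m-g^2$. We also have $\rho'=g-zm$. Adding $z$ times the first relation to the second gives $(1+z)\rho'\ge g\cdot(1-\rho)\ge0$.
\end{proof}

\begin{proposition}\label{prop:fee}
Consider finitely many independent items, where item $i$ is $a_i$-flat with monopoly revenue $r_i$. Let $y_i=(v_i-a_i)^+$, $L_i(\theta)=\E[e^{-\theta y_i}]$, and
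\[
G(\theta)=\Big(1+\sum_i\Big(\frac1{L_i(\theta)}-1\Big)\Big)\prod_iL_i(\theta).
\]
Then some entry fee, followed by item prices $a_i$, earns at least $\sum_ir_i+2-2G(1)+G'(1)$.
\end{proposition}
\begin{proof}
Let $Y=\sum_iy_i$ and $Y_{-i}=Y-y_i$. The buyer pays a fee $P$ when $Y\ge P$, and then buys every item of positive value. Given $Y_{-i}$, she buys item $i$ exactly when $v_i\ge a_i+c$, where $c=(P-Y_{-i})^+$. By flatness this earns $a_i\Pr[v_i\ge a_i+c]=r_i-c\Pr[v_i\ge a_i+c]$. The total revenue is therefore
\[
\sum_ir_i+\E[P\,\I(P\le Y)]-\sum_i\E[(P-Y_{-i})\,\I(Y_{-i}<P\le Y)].
\]
Average over $P$ with density $Pe^{-P}$, and put $h(z)=(2+z)e^{-z}$. We have
\begin{align*}
\int_0^YP^2e^{-P}dP&=2-h(Y)-Y(1+Y)e^{-Y},\\
\int_{Y_{-i}}^Y(P-Y_{-i})Pe^{-P}dP&=h(Y_{-i})-h(Y)-y_i(1+Y)e^{-Y}.
\end{align*}
So the average revenue is $\sum_ir_i+2-\E[h(Y)+\sum_i(h(Y_{-i})-h(Y))]$. The last expectation equals $2G(1)-G'(1)$. Some fixed fee earns at least the average.
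\end{proof}

Let $\xi$ be a random variable with $\Pr[\xi>t]=(1+t)^{-2}$, and let $A(\theta)=\E[\psi(\theta\xi)]$. The following estimates are proved in Appendix~\ref{app:lower}.

\begin{lemma}\label{lem:A}
$A(1)>0.668$ and $0\le A'(1)<0.348$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\varepsilon\in(0,1)$ and a step function $\tilde\rho(z)=\sum_lc_l\,\I(z\ge b_l)\le\rho(z)$, with finitely many $b_l,c_l>0$. For a large integer $N$, the instance has two groups of items.
\begin{itemize}
\item The first group has $N$ items, each distributed as $\frac\varepsilon N\min\{1+J,\,e^{1/\varepsilon-1}\}$. Their monopoly revenues sum to $\varepsilon$. Their total value $Z$ has mean $1$, and its variance tends to $0$ as $N\to\infty$.
\item The second group has, for each $l$, $N$ items that are $b_l$-flat and are non-zero with probability $1-e^{-c_l/(b_lN)}$. Each has monopoly revenue $(1+o(1))c_l/N$, and at most $c_l/N$.
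\end{itemize}
Since $\sum_lc_l\le1$, we have $\SRev\le1+\varepsilon$.

An item of the second group is stochastically dominated by the sum of a Poisson process with intensity $\frac{c_l}Nz^{-2}\,\I(z\ge b_l)\,dz$: keep one point, if there is any. These intensities add up to $\tilde\rho(z)z^{-2}dz$. By Lemma~\ref{lem:split}, the total value of the second group is stochastically dominated by $J$. With $J$ independent of $Z$, any bundle price $t$ thus earns at most
\[
t\Pr[Z+J\ge t]=\E\Big[\frac t{1+(t-Z)^+}\Big]\le\E[\max\{1,Z\}].
\]
Hence $\BRev\le1+o(1)$.

Now sell the first group as a bundle at price $1-\varepsilon$, which earns $1-\varepsilon-o(1)$. Sell the second group as in Proposition~\ref{prop:fee}. A $b_l$-flat item $i$ has $L_i(\theta)=1-r_i\int_0^\infty\frac{\theta e^{-\theta t}}{b_l+t}dt$. So as $N\to\infty$, the function $G$ converges, together with its derivative, to $(1+\tilde A)e^{-\tilde A}$, where
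\[
\tilde A(\theta)=\sum_lc_l\int_0^\infty\frac{\theta e^{-\theta t}}{b_l+t}\,dt
=\int_0^\infty\!\!\int_0^\infty\frac{\theta e^{-\theta t}\tilde\rho(z)}{(z+t)^2}\,dt\,dz
=\E\int_0^\infty(1-e^{-\theta\xi z})\frac{\tilde\rho(z)}{z^2}\,dz .
\]
Let $\tilde\rho$ increase to $\rho$ and let $\varepsilon\to0$. Then $\sum_lc_l\to1$ and $\tilde A\to A$. Also $\tilde A'\to A'$, since these functions are concave and differentiable. In the limit, the ratio of the revenue to $\max\{\SRev,\BRev\}$ is at least
\[
4-e^{-A(1)}\big(2+2A(1)+A(1)A'(1)\big).
\]
In the range allowed by Lemma~\ref{lem:A}, this expression increases with $A(1)$ and decreases with $A'(1)$. At $(0.668,\,0.348)$ it equals $2.1703\ldots$, so some finite instance has ratio above $2.17$.
\end{proof}

\appendix
\section{Omitted Proofs from Sections~\ref{sec:prelim} and~\ref{sec:decomp}}\label{app:standard}
\begin{proof}[Proof of Lemma~\ref{lem:finite}]
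Fix a mechanism for $D$, numbers $b,\delta>0$, and $\varepsilon\in(0,1)$. Let $D'$ be the law of $v'$, where $v_i'=\min\{b,\delta\lfloor v_i/\delta\rfloor\}$. It is a finitely supported product distribution, and its $\SRev$ and $\BRev$ are at most those of $D$.

Offer the same menu to $v'$ with all prices multiplied by $1-\varepsilon$. Suppose that $v\in[0,b]^n$ chose $(x,p)$ and that $v'$ chooses $(x',(1-\varepsilon)p')$. Adding the two incentive constraints gives $\varepsilon(p'-p)\ge(v-v')\cdot(x'-x)\ge-n\delta$. Prices are non-negative, so
\[
\Rev(D')\ge(1-\varepsilon)\big(\E[p(v)\,\I(v\in[0,b]^n)]-n\delta/\varepsilon\big).
\]
Let $\delta\to0$, then $\varepsilon\to0$ and $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cw}]
The bounded concave function $C(s)=\E[\min\{X,s\}]$ determines the law of $X$. The corresponding function for $y$ is the minimum of finitely many non-decreasing affine functions $L$ with $L(0)\ge0$. It suffices to find, for one such $L$, a kernel that turns $C$ into $\min\{C,L\}$ and preserves both classes of functions. Composing these kernels then gives $Q$.

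The set $\{s\ge0:C(s)>L(s)\}$ is empty, in which case we do nothing, or is an interval $(\alpha,\beta)$ with $C=L$ at its finite endpoints.

If $\beta<\infty$, move each $z\in(\alpha,\beta)$ to $\alpha$ or $\beta$ so as to preserve its mean, and fix all other points. This leaves $C$ unchanged outside $(\alpha,\beta)$ and makes it affine inside. The kernel replaces a function $f$ by its chord on $[\alpha,\beta]$.

If $\beta=\infty$, then $L$ is constant, and we send $z$ to $\min\{z,\alpha\}$. This replaces $C(s)$ by $C(\min\{s,\alpha\})$ and $f(z)$ by $f(\min\{z,\alpha\})$.

In both cases the new function is $\min\{C,L\}$, and the operation on $f$ preserves monotonicity and membership in $\mathcal C$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:main}}\label{app:numbers}
\begin{proof}[Proof of Lemma~\ref{lem:numbers}]
The function $s\bar\psi(2/s)=\E[s\psi(\sigma/s)]$ is concave and vanishes as $s\to0$. Its ratio to $s$ decreases from $\infty$ to $0$. So the supremum defining $M(\tau)$ is attained at some $s=2/\theta$, characterized by the first of the equations
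\begin{equation}\label{eq:param}
\tau=2\bar\psi(\theta)-\psi(\theta),\qquad M(\tau)=\frac2\theta\big(\psi(\theta)-\bar\psi(\theta)\big).
\end{equation}
Moreover, $M'(\tau)=-s$ wherever $M$ is differentiable. The average of $q$ over $[0,\theta]$ is $\psi(\theta)-\bar\psi(\theta)$. Averaging~\eqref{eq:qbounds} therefore gives $\tau\le1/s$ and $M(\tau)\le s$. That is,
\begin{equation}\label{eq:slope}
M(\tau)\le-M'(\tau)\le1/\tau\qquad\text{almost everywhere.}
\end{equation}

Table~\ref{tab:M} evaluates~\eqref{eq:param} at nine points, using~\eqref{eq:pareto}. The entries $z_k$ and $M_k$ are upper bounds on the resulting $\tau$ and $M(\tau)$, so $M(z_k)\le M_k$.

\begin{table}[h]
\centering
\begin{tabular}{c|c|cc|cc|cc}
$k$&$\theta$&$\psi(\theta)$&$\bar\psi(\theta)$&$z_k$&$M_k$&case 1&case 2\\\hline
1&$1/32$&0.09886&0.05624&0.0137&2.729&0.0105&0.0104\\
2&$1/16$&0.16270&0.09415&0.0257&2.194&0.0172&0.0169\\
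3&$1/8$&0.26130&0.15419&0.0472&1.714&0.0267&0.0258\\
4&$1/4$&0.40830&0.24639&0.0846&1.296&0.0387&0.0364\\
5&$1/2$&0.61888&0.38308&0.1474&0.9434&0.0512&0.0461\\
6&$1$&0.90720&0.57786&0.2486&0.6588&0.0612&0.0515\\
7&$2$&1.28250&0.84343&0.4045&0.4392&0.0650&0.0493\\
8&$4$&1.74516&1.18841&0.6318&0.2785&0.0604&0.0395\\
9&$8$&2.28511&1.61438&0.9438&0.1678&&
\end{tabular}
\caption{Points on or above the graph of $M$. The last two columns are upper bounds on the $k$th summand in~\eqref{eq:sum}, for the two cases of the lemma.}\label{tab:M}
\end{table}

Let $\hat M$ interpolate the points $(z_k,M_k)$ linearly. Extend it by $M_1+\ln(z_1/\tau)$ for $\tau<z_1$ and by $M_9e^{z_9-\tau}$ for $\tau>z_9$. By convexity and~\eqref{eq:slope}, $M\le\hat M$. In both cases $\omega(\tau)\le\tau$, so
\begin{equation}\label{eq:sum}
\int M\,d\omega\le\int_0^\infty(-\hat M')\,\omega\,d\tau
\le z_1+\sum_{k=1}^8\frac{M_k-M_{k+1}}{z_{k+1}-z_k}\int_{z_k}^{z_{k+1}}\!\omega\,d\tau+M_9e^{z_9}\!\int_{z_9}^\infty e^{-\tau}\omega\,d\tau .
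\end{equation}
In case 1 the last term is $M_9(1-e^{-z_9}/2)<0.1352$, and the total is at most $0.0137+0.3309+0.1352=0.4798$. In case 2 the last term is at most
\[
M_9e^{z_9}\Big(0.3241-\int_0^{z_9}\tau e^{-2\tau}d\tau\Big)<0.0791,
\]
and the total is at most $0.0137+0.2759+0.0791=0.3687$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:lower}}\label{app:lower}
\begin{proof}[Proof of Lemma~\ref{lem:A}]
We have $A(1)=\int_0^\infty\psi'(z)\Pr[\xi>z]\,dz$ and $A'(1)=\E[q(\xi)]\ge0$. Thus
\[
A(1)=\int_{\mathbb R}f_1(e^t)\,dt,\quad A'(1)=\int_{\mathbb R}f_2(e^t)\,dt,\qquad
f_1(z)=\frac{q(z)}{(1+z)^2},\quad f_2(z)=\frac{2z\,q(z)}{(1+z)^3}.
\]
We use the following error bound~\cite[Theorem~5.1]{TW14}. Suppose that a function is analytic in the strip $|\mathrm{Im}\,t|<a$, tends to $0$ uniformly at infinity there, and has $L^1$ norm at most $B$ on every horizontal line in the strip. Then the trapezoidal rule on $\mathbb R$ with step $h$ has error at most $2B/(e^{2\pi a/h}-1)$.

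For $\mathrm{Re}\,z>0$ and $\lambda>0$ we have $|z+\lambda|\ge(|z|+\lambda)/\sqrt2$. By~\eqref{eq:thorin}, $f_1$ and $f_2$ are analytic in this half-plane and satisfy $|f_j(z)|\le4f_j(|z|)$. Take $a=\pi/2$ and $h=\ln2$. Each integral then agrees with $\ln2\cdot\sum_{k\in\mathbb Z}f_j(2^k)$ up to a relative error of $8/(e^{\pi^2/\ln2}-1)<10^{-5}$.

Formula~\eqref{eq:pareto} gives the following values, to within $10^{-5}$.
\begin{center}
\begin{tabular}{c|ccccccc}
$k$&$-7$&$-6$&$-5$&$-4$&$-3$&$-2$&$-1$\\
$q(2^k)$&0.02708&0.04492&0.07266&0.11418&0.17361&0.25426&0.35686\\\hline
$k$&$0$&$1$&$2$&$3$&$4$&$5$&\\
$q(2^k)$&0.47738&0.60565&0.72681&0.82677&0.89858&0.94420&
\end{tabular}
\end{center}
Over $-7\le k\le5$, the sum for $f_1$ exceeds $0.9280$, and the sum for $f_2$ is below $0.5004$.

For the remaining terms of $f_1$, let $\gamma$ be Euler's constant. From~\eqref{eq:pareto} and $E_1(z)\ge\ln(1/z)-\gamma$ we get $q(z)\ge z(\ln(1/z)-\gamma-1)$. Therefore
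\[
\sum_{k\le-8}f_1(2^k)\ge\Big(\frac{256}{257}\Big)^2\cdot\frac{9\ln2-\gamma-1}{128}>0.0361 .
\]
For $f_2$, recall that $q\le1$ and that $q$ is increasing by~\eqref{eq:thorin}. The terms with $k\ge6$ contribute at most $\sum_{k\ge6}2\cdot4^{-k}<0.00066$. Those with $k\le-8$ contribute at most $2^{-6}q(2^{-7})<0.00043$.

The full sums are thus above $0.9641$ and below $0.5015$, respectively. Multiplying by $\ln2$ and allowing for the relative error gives $A(1)>0.668$ and $A'(1)<0.348$.
\end{proof}

\end{document}
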